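\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lc}{\mathcal L}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Rb}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\title{Up-to-constants estimates for three-dimensional\\ Brownian loop soup without a separation lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
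We give a short proof of the up-to-constants estimate of Gao, Li and Li for
generalized non-intersection probabilities in the three-dimensional Brownian
loop soup, with the same range of parameters and the same uniformity. No
separation lemma is used. We glue paths only at scales where the normalized
probability attains its running maximum, and there dominated convergence gives
all the separation that is needed. We also prove an input that the original
argument takes for granted: if all clusters are bounded, then the probability
of crossing a wide annulus tends to zero.
\end{abstract}

\section{Introduction}
The Brownian loop soup (BLS) of Lawler and Werner \cite{LW04} is a
scale-invariant Poisson process of Brownian loops. In three dimensions its
loops meet and form clusters, and these undergo a percolation transition
\cite{JL26}. The associated exponents are not known explicitly, so geometric
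information has to come from estimates that hold whatever their values are.

The model for such estimates is Lawler's theorem that Brownian non-intersection
probabilities agree with a power of the radius up to bounded factors
\cite{Lawler96,Lawler98}. Gao, Li and Li \cite{GLL26} extended it to paths
enlarged by the clusters of an independent three-dimensional BLS. From this
they deduced the dimension of the local cut points of the soup and the
continuity of the exponents at intensity zero. Their proof, like those in
\cite{Lawler98,LV10,GLQ22}, passes through a separation lemma: from any initial
configuration, paths conditioned on avoidance move apart with uniformly
positive probability. The purpose of this paper is to prove their estimate
without such a lemma.

\subsection{Generalized intersection exponents}
Let $\Lc=\Lc^\alpha$ be the BLS in $\Rb^3$ with intensity $\alpha\ge0$; it is
empty when $\alpha=0$. Two loops lie in the same \emph{cluster} of a collection
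if a finite chain of successively intersecting loops of that collection joins
them. We identify a cluster with the union of its loops. Set
\[
 I_0=\{\alpha>0:\text{almost surely every cluster of $\Lc^\alpha$ is bounded}\}.
\]
This is an interval with right endpoint $\alpha_c\in(0,\infty)$
\cite[Theorem~1.2]{JL26}.

Write $\Bc_s(x)$ for the open ball with center $x$ and radius $s$, and put
$\Bc_s=\Bc_s(0)$, $S_r=\partial\Bc_{e^r}$ and
$\Lc_r=\{\ell\in\Lc:\ell\subset\Bc_{e^r}\}$. Take Brownian motions
$B^0,\dots,B^k$ with uniform starting points on $S_0$, independent of each other
and of $\Lc$, and stop each of them on $S_r$. Let $\Lambda_r$ consist of
$B^1,\dots,B^k$ and the clusters of $\Lc_r\setminus\Lc_0$ that they meet. The
\emph{generalized non-intersection probability} and the \emph{generalized
intersection exponent} are
\begin{align*}
 p(\alpha,k,r,\lambda)
 &=\Eb\bigl[\Pb(B^0\cap\Lambda_r=\emptyset\mid B^1,\dots,B^k,\Lc)^\lambda\bigr],\\
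 \xi_\alpha(k,\lambda)&=-\lim_{r\to\infty}r^{-1}\log p(\alpha,k,r,\lambda).
\end{align*}
We prove the following statement, which is \cite[Theorem~1.1]{GLL26}.

\begin{theorem}\label{thm:main}
Fix $\alpha_*\in I_0$, an integer $k\ge1$ and $0<\lambda_0<\lambda_1$. For
$\alpha\in[0,\alpha_*]$ and $\lambda\in[\lambda_0,\lambda_1]$, the exponent
$\xi_\alpha(k,\lambda)$ exists and lies in $(0,\infty)$, and
\[
 C_1e^{-r\xi_\alpha(k,\lambda)}\le p(\alpha,k,r,\lambda)
 \le C_2e^{-r\xi_\alpha(k,\lambda)}\qquad\text{for all }r\ge0,
\]
where $C_1,C_2\in(0,\infty)$ are determined by $\alpha_*,k,\lambda_0,\lambda_1$.
\end{theorem}

The difficulty lies in the upper bound. Abbreviate the probability to $p(n)$
and put $a(n)=e^{\xi n}p(n)$. The configurations whose paths are within a small
enough distance at one end contribute at most $\epsilon p(n-3)$ to $p(n)$. When
$a$ is at its running maximum, $p(n-3)\le e^{3\xi}p(n)$, so these configurations
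can be discarded. Gluing two of the remaining ones gives
$a(2n+L)\ge c\,a(n)^2$ for constants $c$ and $L$. A running maximum above $1/c$
would therefore grow exponentially, which the definition of $\xi$ forbids.

\begin{remark}
The proof treats all $k$ at once and includes Lawler's case $\alpha=0$. It does
not need the quality variables, the induction over micro-scales, the polynomial
cone estimates, the conditioned boundary estimate or the inversion used in
\cite{GLL26}. It does not yield the separation lemma itself.
\end{remark}

\paragraph{Relation to earlier proofs.}
The closest argument is the planar one of Lawler, Schramm and Werner
\cite[Section~4]{LSW02}, which also avoids a separation lemma. The idea of
discarding bad configurations at the cost of a small multiple of an earlier
term is theirs, and Lemma~\ref{lem:discard} is the analogue of their Lemma~4.1.
They go on to construct an auxiliary supermultiplicative sequence from
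configurations that are good at both ends, using extremal distance and time
reversal, and to compare it with the original sequence on three quarters of all
scales. Here the running maximum replaces both steps, so the glued
configuration does not have to be good again. Record scales also appear in
recent work on critical percolation \cite{QM26}. We take from
\cite{GLQ22,GLL26} the use of the FKG inequality to keep clusters small during
gluing.

\subsection{Annulus crossings}
The assumption $\alpha_*\in I_0$ enters only through the following fact.

\begin{proposition}\label{prop:cross}
If $\alpha\in I_0$, then the probability that some cluster of $\Lc^\alpha$ meets
both $\Bc_1$ and $\partial\Bc_R$ tends to $0$ as $R\to\infty$.
\end{proposition}

This is stated without argument in the proof of \cite[Lemma~2.2]{GLL26}. It
does require one, because infinitely many clusters may meet $\Bc_1$; for that
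reason Jego and Lupu \cite{JL26} attach separate thresholds to the two
properties. Gao \cite[Theorem~1.7]{Gao26} showed that the thresholds coincide,
which gives the proposition for $\alpha<\alpha_c$. Theorem~\ref{thm:main} also
allows $\alpha_*=\alpha_c$ if $\alpha_c\in I_0$, so we include a direct proof
for all of $I_0$.

The paper is arranged as follows.
\begin{itemize}
\item \textbf{Section 2} fixes notation and proves three elementary lemmas.
\item \textbf{Section 3} proves Theorem~\ref{thm:main}.
\item \textbf{Section 4} proves Proposition~\ref{prop:cross}, without using the
earlier lemmas. It has no counterpart in \cite{GLL26}, and a reader who grants
the proposition, as is done there, can omit it.
\end{itemize}

\section{Preliminaries}
\subsection{Notation}
In Sections 2 and 3, constants may depend on $\alpha_*,k,\lambda_0,\lambda_1$.
They never depend on $\alpha\in[0,\alpha_*]$, on
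$\lambda\in[\lambda_0,\lambda_1]$ or on the scale $n$, which is always an integer.
Write $p(r)=p(\alpha,k,r,\lambda)$. This function is non-increasing and $p(0)=1$.

Paths are identified with their traces, and $[0,y]$ is the segment from $0$ to
$y\in\Rb^3$. Under $\Pb^x$, $B$ is a Brownian motion started at $x$. Let $T_r$
be the hitting time of $S_r$. For $a\le b$, let $\nu_{a,b}$ be the law of
Brownian motion started uniformly on $S_a$ and stopped at $T_b$.

For paths $w^0,\dots,w^k$, call an ordered pair of indices $(i,j)$
\emph{opposite} if exactly one of them is $0$. Let $N_{a,b}$ be the event that,
for every opposite pair, $w^i$ and $w^j$ are disjoint and no cluster of
$\Lc_b\setminus\Lc_a$ meets both. Given a finite measure $m$ on paths, or on
pairs of paths, define the \emph{weight} of an event $A$ by
\[
 \Phi_m(A)=\Eb\int\Bigl(\int\one_A(w^0,\dots,w^k,\Lc)\,m(dw^0)\Bigr)^{\lambda}
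 m(dw^1)\cdots m(dw^k).
\]
We write $\Phi_{a,b}$ when $m=\nu_{a,b}$. By scaling,
$\Phi_{a,b}(N_{a,b})=p(b-a)$. The weight is monotone in $A$, and
\begin{equation}\label{eq:union}
 \Phi_m(A_1\cup\dots\cup A_Q)\le Q^\lambda\bigl(\Phi_m(A_1)+\dots+\Phi_m(A_Q)\bigr).
\end{equation}
For pairs of paths, $A'\times A''$ means that the first components satisfy $A'$
and the second ones satisfy $A''$. If these two events involve independent parts
of the soup, then
\begin{equation}\label{eq:product}
 m\le H\,m'\otimes m''\quad\Longrightarrow\quad
 \Phi_m(A'\times A'')\le H^{k+\lambda}\,\Phi_{m'}(A')\,\Phi_{m''}(A''),
\end{equation}
and equality on the left gives equality on the right.

\subsection{The Brownian loop soup}
Let $\Pb_{z,t}$ be the law of the Brownian bridge from $z$ to $z$ of duration
$t$. The soup $\Lc^\alpha$ is the Poisson process with intensity $\alpha\mu$,
where
\[
 \mu=\int_{\Rb^3}dz\int_0^\infty\frac{dt}{t\,(2\pi t)^{3/2}}\,\Pb_{z,t}.
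\]
Its law is invariant under translations and dilations, and it increases
stochastically with $\alpha$. The FKG inequality \cite[Theorem~20.4]{LP18} says
that bounded decreasing functions of a Poisson process are positively
correlated. We apply it with $w^1,\dots,w^k$ held fixed. If $A$ is decreasing in
$\Lc$ and $G$ is a decreasing event of $\Lc$ alone, this gives
\begin{equation}\label{eq:fkg}
 \Phi_m(A\cap G)\ge\Pb(G)\,\Phi_m(A).
\end{equation}

Let $G(s,\delta)$ be the decreasing event that every cluster of $\Lc$ meeting
$\overline{\Bc}_s$ has diameter less than $\delta s$. The next lemma is a
variant of \cite[Lemma~2.3]{GLL26}.

\begin{lemma}\label{lem:small}
For each $\delta>0$ there is $g(\delta)>0$ such that
$\Pb(G(s,\delta))\ge g(\delta)$ for all $s>0$.
\end{lemma}
\begin{proof}
We may take $s=1$ and $\alpha=\alpha_*$. Choose $R>1$ for which the probability
in Proposition~\ref{prop:cross} is less than $1$. Cover $\overline{\Bc}_1$ by
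finitely many balls $\Bc_{\delta/(3R)}(x)$. By FKG, with positive probability
none of them is joined by a cluster to the concentric sphere of radius
$\delta/3$. In that case $G(1,\delta)$ occurs.
\end{proof}

\subsection{Brownian motions and path decompositions}
With respect to the uniform probability $dy$ on $S_0$, the exit density from
$z\in\Bc_1$ is the Poisson kernel $P(z,y)=(1-|z|^2)/|z-y|^3$. It is at most
$H:=(1-e^{-1})^{-3}$ when $|z|\le e^{-1}$.

\begin{lemma}\label{lem:split}
\textup{(i)} Let $a\le r\le b-1$. Under $\nu_{a,b}$, the law of
$(w[0,T_r],w[T_{r+1},T_b])$ is at most $H\nu_{a,r}\otimes\nu_{r+1,b}$.

\textup{(ii)} There is a finite measure $m_0$ with the following property for
every $n\ge3$. A path $w$ with law $\nu_{0,n}$ has an initial piece containing
$w\cap\Bc_e$, and a final piece, whose joint law is at most
$Hm_0\otimes\nu_{3,n}$.
\end{lemma}
\begin{proof}
Part (i) follows from the strong Markov property and the bound on $P$.

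For (ii), run the Brownian motion forever. Let $\tau_1=T_2$, and let
$\tau_{l+1}$ be the first visit to $S_2$ after the first return to $S_1$
following $\tau_l$. Then $\Pb(\tau_l<\infty)=e^{1-l}$, so
\[
 m_0=\sum_{l\ge1}\Pb\bigl(\tau_l<\infty,\ w[0,\tau_l]\in\cdot\,\bigr)
\]
is finite. Let $v_l$ be the piece between the first visits to $S_3$ and to $S_n$
after $\tau_l$. We use the pair $(w[0,\tau_l],v_l)$ for the last $l$ with
$\tau_l<T_n$. The path does not return to $S_1$ between this $\tau_l$ and $T_n$.
To bound the law of the pair, sum over $l$, weaken the condition that $l$ is
last to $\tau_l<\infty$, and apply the strong Markov property at $\tau_l$ as in (i).
\end{proof}

\begin{lemma}\label{lem:tube}
Let $\gamma$ be a curve from $x\in\Bc_1$ to $y\in S_0$ that stays in $\Bc_1$
until its endpoint, and let $V\supset\gamma$ be open. For all small enough
$\kappa>0$ and all $x'\in\Bc_\kappa(x)$,
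\[
 \Pb^{x'}\bigl(B[0,T_0]\subset V,\ B(T_0)\in dy'\bigr)\ge\kappa\,dy'
 \qquad\text{on }S_0\cap\Bc_\kappa(y).
\]
\end{lemma}
\begin{proof}
Choose $s$ with $\Bc_{2s}(y)\subset V$. Start from $z\in\Bc_1\cap\Bc_s(y)$. By
the strong Markov property, paths that leave $\Bc_{2s}(y)$ before $T_0$
contribute at most $s^{-3}$ to the exit density at $y'\in S_0\cap\Bc_s(y)$. So
paths staying in $V$ contribute at least $P(z,y')-s^{-3}$. If $z_0=(1-\theta)y$
with $\theta$ small, this exceeds $1$ for $(z,y')$ near $(z_0,y)$. Finally, $x$
and $z_0$ lie in the same component of $V\cap\Bc_1$. Hence Brownian motion
started near $x$ hits a given small ball around $z_0$ before leaving
$V\cap\Bc_1$ with probability bounded below.
\end{proof}

\section{Up-to-constants estimate}
\subsection{The exponent and the lower bound}
This half of the theorem is standard.

\begin{lemma}\label{lem:lower}
The exponent $\xi=\xi_\alpha(k,\lambda)$ exists. There are constants $\bar\xi$
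and $C_1>0$ such that $0<\xi\le\bar\xi$ and $p(r)\ge C_1e^{-\xi r}$ for all $r\ge0$.
\end{lemma}
\begin{proof}
Avoidance persists when paths are shortened and loops are removed. So
Lemma~\ref{lem:split}(i) and \eqref{eq:product} give
$p(r+s+1)\le H^{k+\lambda}p(r)p(s)$. By Fekete's lemma for the submultiplicative
sequence $H^{k+\lambda}p(n-1)$, and the monotonicity of $p$, the exponent exists and
\begin{equation}\label{eq:fekete}
 p(n)\ge H^{-k-\lambda}e^{-\xi(n+1)}.
\end{equation}
Two independent Brownian paths in $\Rb^3$, run forever, intersect almost surely
\cite[Theorem~9.1]{MP10}. Hence $p(n)\to0$, and \eqref{eq:fekete} forces $\xi>0$.

To bound $\xi$ above, let $V=\{z:z_1>\frac12\max(1,|z|)\}$ and
$\Gamma_l=\{z\in S_l:z_1\ge\frac34|z|\}$. From any point of $\Gamma_0$, Brownian
motion stays in $V$ until $T_1$ and ends in $\Gamma_1$ with probability at least
some $c_0>0$. Since $e^lV\subset V$ for $l\ge0$, scaling gives
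$\nu_{0,n}(w\subset V)\ge c_0^n/8$. Suppose that $w^0\subset V$, that the other
paths lie in $-V$, and that $G(e^l,1/6)$ occurs for $l=1,\dots,n$. A cluster
through a point $z\in w^0$ then has diameter less than
$\frac e6\max(1,|z|)<\dist(z,-V)$, so $N_{0,n}$ occurs. By FKG and
Lemma~\ref{lem:small},
\[
 p(n)\ge(c_0^n/8)^{k+\lambda_1}g(1/6)^n .
\]
This gives $\bar\xi$. The lower bound now follows from \eqref{eq:fekete} and
$p(r)\ge p(\lceil r\rceil)$.
\end{proof}

\subsection{A doubling inequality}
The following proposition takes the place of the separation lemma.

\begin{proposition}\label{prop:double}
For each $\beta\ge1$ there are an integer $L\ge1$ and $c>0$ such that
\[
 p(2n+L)\ge c\,p(n)^2\qquad\text{whenever $n\ge3$ and }p(n-3)\le\beta p(n).
\]
\end{proposition}

For $0<\eta<1/10$, define two sub-events of $N_{a,b}$ by requiring, for all
opposite pairs $(i,j)$,
\begin{align*}
 A^+_{a,b}:&\qquad\dist\bigl(w^i\setminus\Bc_{e^b/2},\ w^j\bigr)\ge\eta e^b,\\
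 A^-_{a,b}:&\qquad\dist\bigl([0,w^i(0)]\cup(w^i\cap\Bc_{2e^a}),\ w^j\bigr)\ge\eta e^a.
\end{align*}
The first leaves room to continue the paths outwards. The second leaves a
straight corridor from the origin to each starting point. By scaling,
$p^\pm_\eta(n):=\Phi_{a,a+n}(A^\pm_{a,a+n})$ does not depend on $a$. The
proposition follows from two lemmas.

\begin{lemma}\label{lem:discard}
For each $\epsilon>0$ there is $\eta$ such that
$p^\pm_\eta(n)\ge2^{-\lambda_1}p(n)-\epsilon p(n-3)$ for all $n\ge3$.
\end{lemma}

\begin{lemma}\label{lem:glue}
For each $\eta$ there are an integer $L\ge1$ and $c>0$ such that
$p(2n+L)\ge c\,p^+_\eta(n)\,p^-_\eta(n)$ for all $n\ge3$.
\end{lemma}

Each lemma is used with a single value of its parameter, so no rates are needed.
This is why dominated convergence suffices for the first and compactness for
the second.

\begin{proof}[Proof of Lemma~\ref{lem:discard}]
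By \eqref{eq:union}, it is enough to bound the weight of $N\setminus A^\pm$ by
$\epsilon p(n-3)$.

On $N_{-n,0}\setminus A^+_{-n,0}$, the pieces $w^i[0,T_{-2}]$ satisfy
$N_{-n,-2}$. Since $1/2-\eta>e^{-1}$, the pieces $u^i=w^i[T_{-1},T_0]$ satisfy
\[
 D^+_\eta=\{0<\dist(u^i,u^j)<\eta\text{ for some opposite pair}\}.
\]
By Lemma~\ref{lem:split}(i) and \eqref{eq:product}, the weight is at most
$H^{k+\lambda}\,\Phi_{-1,0}(D^+_\eta)\,p(n-2)$, and $p(n-2)\le p(n-3)$.

On $N_{0,n}\setminus A^-_{0,n}$, split the paths as in Lemma~\ref{lem:split}(ii).
The final pieces satisfy $N_{3,n}$. Since $2+\eta<e$, the initial pieces $u^i$
almost surely satisfy
\[
 D^-_\eta=\{0<\dist([0,u^i(0)]\cup u^i,\ u^j)<\eta\text{ for some opposite pair}\}.
\]
Here the distance is positive because $u^i\cap u^j=\emptyset$ and segments are
polar in $\Rb^3$. So the weight is at most
$H^{k+\lambda}\,\Phi_{m_0}(D^-_\eta)\,p(n-3)$.

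The weights of $D^\pm_\eta$ involve neither $n$ nor $\alpha$, and both events
decrease to the empty set as $\eta\downarrow0$. By dominated convergence these
weights tend to $0$. The convergence is uniform in $\lambda$, because
$x^\lambda\le x^{\lambda_0}+x^{\lambda_1}$ for $x\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Fix $L$ with $\rho:=e^{-L}<\eta/4$. Cut a path with law $\nu_{-L-n,n}$ at
$T_{-L}$ and $T_0$ into an \emph{inner}, a \emph{middle} and an \emph{outer}
piece. We will impose $A^+_{-L-n,-L}$ on the inner pieces and $A^-_{0,n}$ on the
outer ones. The cutting points then belong to the compact set
\[
 \mathcal X=\bigl\{(x_i,y_i)_{i=0}^k\in(S_{-L}\times S_0)^{k+1}:
 |x_0-x_j|\ge\eta\rho,\ |y_0-y_j|\ge\eta\text{ for }j\ge1\bigr\}.
\]

\emph{Step 1: tubes for the middle pieces.} Fix a point of $\mathcal X$. There
are continuous maps $\omega_i:[\rho,1]\to S_0$ with $\omega_i(\rho)=x_i/\rho$,
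with $\omega_i=y_i$ on $[2\rho,1]$, and with $\omega_0(t)\ne\omega_j(t)$ for all
$t$ and $j\ge1$. Indeed, first rotate the whole sphere until $x_0/\rho$ reaches
$y_0$, and then move the other points within the connected set
$S_0\setminus\{y_0\}$. The curves $\gamma_i(t)=t\,\omega_i(t)$ join $x_i$ to
$y_i$, and opposite curves are disjoint. Moreover, $\gamma_i$ misses the closed set
\[
 F_i=\bigl(\overline{\Bc}_\rho\setminus\Bc_{\eta\rho/2}(x_i)\bigr)
 \cup\{z:\dist(z,[0,y_i])\ge\eta/2\}.
\]
So for some $\delta\in(0,\eta\rho)$, the open $\delta$-neighborhoods $V_i$ of
the curves satisfy
\begin{equation}\label{eq:tubes}
 \dist(V_i,V_j\cup F_i)\ge\delta\qquad\text{for all opposite pairs }(i,j).
\end{equation}
Choose $\kappa<\eta\rho/2$ for which Lemma~\ref{lem:tube} holds for each
$(\gamma_i,V_i)$. The \emph{cell} of our point consists of all $(x_i',y_i')_i$
with $|x_i'-x_i|<\kappa$ and $|y_i'-y_i|<\kappa$ for every $i$. Cover
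$\mathcal X$ by finitely many cells, say $Q$. This cover, with its values of
$\delta$ and $\kappa$, depends only on $\eta$ and $k$.

\emph{Step 2: the weight of the glued event.} Under
$\nu_{-L-n,-L}\otimes\nu_{0,n}$, the event $A^+_{-L-n,-L}\times A^-_{0,n}$ has
weight $p^+_\eta(n)p^-_\eta(n)$. By \eqref{eq:union}, it keeps at least a
fraction $Q^{-1-\lambda}$ of this weight when the cutting points are restricted
to a suitable cell. Fix that cell. For the whole paths, let $A$ be the event
that the inner and outer pieces satisfy this restricted event and that the
$i$-th middle piece lies in $V_i$ for every $i$.

By the strong Markov property and Lemma~\ref{lem:tube}, the law of the $i$-th
inner and outer pieces, on the event that the middle piece lies in $V_i$, is at
least $\kappa\,\nu_{-L-n,-L}\otimes\nu_{0,n}$ for cutting points allowed by the
cell. Since $A$ is decreasing in $\Lc$, \eqref{eq:fkg} and Lemma~\ref{lem:small} give
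\[
 \Phi_{-L-n,n}\bigl(A\cap G(1,\delta)\bigr)
 \ge g(\delta)\,\kappa^{k+\lambda}\,Q^{-1-\lambda}\,p^+_\eta(n)\,p^-_\eta(n).
\]
The prefactor is bounded below uniformly, as there are finitely many cells. It
remains to show that $A\cap G(1,\delta)\subset N_{-L-n,n}$.

\emph{Step 3: avoidance.} Assume $A\cap G(1,\delta)$. For an opposite pair
$(i,j)$, the inner and outer pieces of $w^j$ lie in $F_i$, by the definitions of
$A^\pm$ and the bound on $\kappa$. Consider points $z\in w^i$ and $z'\in w^j$
with $|z-z'|<\delta$. By \eqref{eq:tubes}, neither is on a middle piece. They
cannot be on an inner and an outer piece, since the outer pieces avoid
$\Bc_\eta$. By the definitions of $A^\pm$ again, either
\begin{itemize}
\item[(a)] both are on inner pieces and in $\Bc_{\rho/2}$, or
\item[(b)] both are on outer pieces and outside $\Bc_2$.
\end{itemize}
In both cases $z\ne z'$, by $N_{-L-n,-L}$ or $N_{0,n}$. Thus $w^i\cap w^j=\emptyset$.

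Now suppose a cluster of $\Lc_n\setminus\Lc_{-L-n}$ contains points $z\in w^i$
and $z'\in w^j$. If it misses $\overline{\Bc}_1$, then its loops belong to
$\Lc_n\setminus\Lc_0$ and it joins the outer pieces, contradicting $N_{0,n}$.
Otherwise its diameter is less than $\delta$, so (a) holds and the cluster lies
in $\Bc_\rho$. Then its loops belong to $\Lc_{-L}\setminus\Lc_{-L-n}$ and it
joins the inner pieces, contradicting $N_{-L-n,-L}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:double}]
Take $\epsilon=2^{-\lambda_1-1}/\beta$ in Lemma~\ref{lem:discard}. If
$p(n-3)\le\beta p(n)$, then $p^\pm_\eta(n)\ge2^{-\lambda_1-1}p(n)$. Now apply
Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:lower}, only the upper bound remains. Put
\[
 a(n)=e^{\xi n}p(n),\qquad M(n)=\max\{a(0),\dots,a(n)\}.
\]
The definition of $\xi$ gives $\log M(n)=o(n)$. Take $L$ and $c$ from
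Proposition~\ref{prop:double} with $\beta=e^{3\bar\xi}$, and decrease $c$ so
that $c\le e^{-2\bar\xi}$. We claim that
\begin{equation}\label{eq:max}
 M(2n+L)\ge c\,M(n)^2\qquad\text{for all }n\ge0.
\end{equation}
Let $M(n)=a(l)$ with $l\le n$. If $l\le2$, then $cM(n)\le1$ and \eqref{eq:max}
holds because $M$ is non-decreasing. If $l\ge3$, then $a(l-3)\le a(l)$, so
$p(l-3)\le\beta p(l)$. The proposition then gives
$M(2n+L)\ge a(2l+L)\ge c\,a(l)^2$, as claimed.

Iterating \eqref{eq:max} $q$ times, we find
\[
 \log\bigl(cM(n)\bigr)\le2^{-q}\log\bigl(cM(2^q(n+L)-L)\bigr).
\]
The right side tends to $0$ as $q\to\infty$, so $M(n)\le1/c$ for every $n$.
Therefore $p(r)\le p(\lfloor r\rfloor)\le c^{-1}e^{\bar\xi}e^{-\xi r}$ for all
$r\ge0$. \qed

\section{Decay of crossing probabilities}
In this section we fix $\alpha\in I_0$ and prove Proposition~\ref{prop:cross}.
What must be excluded is a crossing made only of very small loops. A chain of
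loops of size $2^{-n}$ is hit, at a given distance from the origin, by a loop of
size $2^{-j}$ with probability at least of order $1/(n-j)$. Since clusters are
bounded, different values of $j$ give essentially disjoint events. The
divergence of the harmonic series then prevents $n$ from being large.

\subsection{Two capacity estimates}
We use the following standard facts. The Mecke formula \cite[Theorem~4.1]{LP18}
states that
\[
 \Eb\sum_{\ell\in\Lc}f(\ell,\Lc\setminus\{\ell\})
 =\alpha\int\Eb f(\ell,\Lc)\,\mu(d\ell)\qquad\text{for }f\ge0.
\]
The loops that meet a given ball and have diameter above a given positive number
have finite $\mu$-measure; see \cite{JL26}. The first half of a bridge with law
$\Pb_{z,t}$ has density at most $2^{3/2}<3$ with respect to Brownian motion, and
so does the reversed second half.

Let $\Ec(m,m')=\iint|x-y|^{-1}m(dx)\,m'(dy)$, and let $|m|$ denote total mass.
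The Newtonian capacity $\capa(F)$ is the supremum of $|m|^2/\Ec(m,m)$ over
nonzero finite measures with compact support in $F$. It is also the supremum of
$|m|$ over those whose potential $\int|x-y|^{-1}m(dy)$ is everywhere at most $1$;
see \cite[Chapter~8]{MP10}. Note that $\capa(F)\le\diam(F)$. Brownian arcs have
positive capacity, since their occupation measures have finite energy.

Below, $I$ and $J$ are open dyadic subintervals of $(1,2)$, and
$O_I=\{z:|z|\in I\}$. Let $\Lambda(\ell)$ be the union of a fixed loop $\ell$ and
the clusters of $\Lc$ that it meets. Choose $K\ge1$ so large that, for all $I$,
$z\in O_I$ and $t\in[|I|^2,2|I|^2]$,
\begin{equation}\label{eq:K}
 \Pb^z\Bigl(\capa\bigl(B[0,|I|^2/2]\cap O_I\bigr)\le\frac{|I|}K\Bigr)\le\frac1{12},
 \qquad
 (\Pb_{z,t}\otimes\Pb)\bigl(\diam\Lambda(\ell)>K|I|\bigr)\le\frac14 .
\end{equation}
Both are possible by scaling. For the first, $O_I$ contains a ball of diameter
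$|I|/2$ with $z$ on its boundary, and $B$ enters this ball immediately. For the
second, the Mecke formula and $\alpha\in I_0$ show that $\Lambda(\ell)$ is almost
surely bounded for $\mu$-almost every $\ell$, and hence, by translation and
scale invariance, under every $\Pb_{z,t}$.

Say that a loop $\ell$ \emph{marks} $I$ if $\capa(\ell\cap O_I)>|I|/K$, and set
\[
 h_I(\ell)=\one\{\ell\text{ marks }I\}\;\Pb\bigl(\diam\Lambda(\ell)\le K|I|\bigr).
\]
By \eqref{eq:K}, $\Eb_{z,t}[h_I]\ge1/2$ for $z$ and $t$ as above.

\begin{lemma}\label{lem:hit}
There is an absolute constant $c>0$ such that
$\int_{\{\ell\cap F\ne\emptyset\}}h_I\,d\mu\ge c\capa(F)/|I|$ for every $I$ and
every $\sigma$-compact $F\subset O_I$.
\end{lemma}
\begin{proof}
Let $m$ have compact support $F'\subset F$ and potential at most $1$. Let $f$ be
the density of its convolution with the uniform law on $\Bc_\epsilon$. Then $f$
has potential at most $1$, and it is supported in $O_I$ for small $\epsilon$. Put
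$X(\ell)=\int f(\ell(s))\,ds$. Comparing each half of the bridge with Brownian
motion, whose Green function is $(2\pi|x-y|)^{-1}$, gives
$\Eb_{z,t}[X]\le6/(2\pi)<1$. Hence $\Eb_{z,t}[h_I\one_{X\le4}]\ge1/4$ for $z$
and $t$ as in \eqref{eq:K}. As $\mu$ is invariant under shifting the root along
the loop,
\[
 4\int_{\{X>0\}}h_I\,d\mu\ge\int Xh_I\one_{X\le4}\,d\mu
 =\int f(z)\,dz\int_0^\infty\frac{\Eb_{z,t}[h_I\one_{X\le4}]}{(2\pi t)^{3/2}}\,dt
 \ge\frac{4c\,|m|}{|I|}.
\]
If $X>0$ then $\dist(\ell,F')\le\epsilon$. Since $\int h_I\,d\mu<\infty$, we may
let $\epsilon\downarrow0$. Finally take the supremum over $m$.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $\mathcal J$ be a family of disjoint dyadic intervals $J\subsetneq I$, each
satisfying $\capa(F\cap O_J)>|J|/K$. Then
\[
 \capa(F\cap O_I)\ge\frac1{18K}\sum_{J\in\mathcal J}\frac{|J|}{\log_2(|I|/|J|)} .
\]
\end{lemma}
\begin{proof}
We may assume that $\mathcal J$ is finite. Put $d_J=\log_2(|I|/|J|)\ge1$. Choose
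$m_J$ with compact support in $F\cap O_J$, mass $|J|$ and potential at most $K$.
If $|J'|\le|J|$, then
\[
 \Ec(m_J,m_{J'})\le|J'|\min\Bigl(K,\frac{|J|}{\dist(J,J')}\Bigr)
 \le\int_{J'}\frac{3K|J|\,ds}{|J|+\dist(s,J)} .
\]
The sum over such $J'\in\mathcal J$ is at most the same integral over $I$, which
is at most $9K|J|d_J$. These $J'$ have $d_{J'}\ge d_J$, so $m=\sum_Jm_J/d_J$ satisfies
\[
 \Ec(m,m)\le2\sum_Jd_J^{-2}\cdot9K|J|d_J=18K|m| .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cross}}
Let $R>2$, and let $\Uc=\Uc(\Lc)$ be the set of loops whose cluster meets
$\partial\Bc_R$, also viewed as the union of these loops. Revealing $\Uc$
generation by generation shows that, given $\Uc$, the other loops form a Poisson
process with intensity $\alpha\mu$ restricted to loops avoiding
$\Uc\cup\partial\Bc_R$. In particular, they are dominated by an independent soup.

Call $I$ \emph{marked} if a loop of $\Uc$ marks it, and \emph{free} if no
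$J\supseteq I$ is marked. Let $\Mc$ be the family of maximal marked intervals.
Its members are disjoint.

\emph{Step 1: on the crossing event, $\sum_{J\in\Mc}|J|=1$ almost surely.} Fix
$s\in(1,2)$ that is not a dyadic rational, and start $B$ on $\partial\Bc_s$. By
\eqref{eq:K} and Blumenthal's zero--one law, almost surely
$\capa(B[0,|I|^2/2]\cap O_I)>|I|/K$ for infinitely many $I\ni s$. A bridge is
absolutely continuous with respect to Brownian motion up to any fixed time
before its end. So by the strong Markov property, $\mu$-almost every loop that
hits $\partial\Bc_s$ marks an interval containing $s$. On the crossing event
$\Uc$ hits all of these spheres, and Fubini's theorem gives the claim.

\emph{Step 2: adding one loop.} Let $E_I$ be the event that $I\subseteq J$ for
some $J\in\Mc$ with $|J|\le K^2|I|$. Counting generations below each $J$ gives
\begin{equation}\label{eq:count}
 \sum_I|I|\,\one_{E_I}\le1+2\log_2K .
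\end{equation}
Fix $I$ and consider loops $\ell\in\Lc$ such that, with $\Lc'=\Lc\setminus\{\ell\}$,
\begin{itemize}
\item[(i)] $I$ is free for $\Lc'$;
\item[(ii)] $\ell$ marks $I$ and meets $\Uc(\Lc')$;
\item[(iii)] $\ell$, together with the clusters of $\Lc'\setminus\Uc(\Lc')$ that
it meets, has diameter at most $K|I|$.
\end{itemize}
There is at most one such loop. Indeed, by (i) and (ii), $\ell$ is joined to
$\partial\Bc_R$ by loops that do not mark $I$, so $I$ stays marked when any other
loop marking it is deleted. If such a loop exists, then $I$ is marked. By (i),
the interval $J\in\Mc$ containing $I$ is marked by one of the loops in (iii), so
$|J|/K\le K|I|$ and $E_I$ occurs.

Thus $\Pb(E_I)$ is at least the expected number of these loops. The Mecke
formula, the domination above and Lemma~\ref{lem:hit} yield
\[
 \Pb(E_I)\ge\alpha\,\Eb\Bigl[\one\{I\text{ free}\}
 \int_{\{\ell\cap\Uc\ne\emptyset\}}h_I\,d\mu\Bigr]
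 \ge\frac{c\alpha}{|I|}\,\Eb\bigl[\one\{I\text{ free}\}\capa(\Uc\cap O_I)\bigr].
\]

\emph{Step 3: summing over scales.} An interval that strictly contains a member
of $\Mc$ is free. Apply Lemma~\ref{lem:cap} to $\{J\in\Mc:J\subsetneq I\}$,
multiply by $|I|$, sum over $I$ and use \eqref{eq:count}. Writing
$|J|=2^{-n_J}$, we obtain
\[
 \Eb\sum_{J\in\Mc}|J|\sum_{d=1}^{n_J}\frac1d\le C,
\]
where $C$ does not depend on $R$. By Step 1, for every integer $n\ge2$ the
crossing probability is at most
\[
 \Eb\sum_{J\in\Mc}|J|\le\Pb\bigl(n_J\le n\text{ for some }J\in\Mc\bigr)+\frac C{\log n}.
\]
A loop that marks an interval of length at least $2^{-n}$ meets $\Bc_2$ and has
diameter at least $2^{-n}/K$. Almost surely $\Lc$ has finitely many such loops,
and their clusters are bounded. Hence the first term on the right tends to $0$
as $R\to\infty$. Letting $n\to\infty$ finishes the proof. \qed

\begin{thebibliography}{99}
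\bibitem{Gao26} Y.~Gao. On loop-soup clusters in three dimensions and higher.
arXiv:2610.38510.

\bibitem{GLL26} Y.~Gao, R.~Li and X.~Li. Generalized intersection exponents and
local cut points for three-dimensional Brownian loop soup. arXiv:2605.17494.

\bibitem{GLQ22} Y.~Gao, X.~Li and W.~Qian. Multiple points on the boundaries of
Brownian loop-soup clusters. arXiv:2205.11468.

\bibitem{JL26} A.~Jego and T.~Lupu. Three-dimensional Brownian loop soup
clusters. arXiv:2601.04840.

\bibitem{LP18} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}.
Cambridge University Press, 2018.

\bibitem{Lawler96} G.~F. Lawler. Hausdorff dimension of cut points for Brownian
motion. \emph{Electron. J. Probab.} 1, paper no.~2, 1996.

\bibitem{Lawler98} G.~F. Lawler. Strict concavity of the intersection exponent
for Brownian motion in two and three dimensions. \emph{Math. Phys. Electron. J.}
4, 1998.

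\bibitem{LSW02} G.~F. Lawler, O.~Schramm and W.~Werner. Sharp estimates for
Brownian non-intersection probabilities. In \emph{In and Out of Equilibrium},
Progr. Probab. 51, Birkh\"auser, 2002. arXiv:math/0101247.

\bibitem{LV10} G.~F. Lawler and B.~Vermesi. Fast convergence to an invariant
measure for non-intersecting 3-dimensional Brownian paths. arXiv:1008.4830.

\bibitem{LW04} G.~F. Lawler and W.~Werner. The Brownian loop soup.
\emph{Probab. Theory Related Fields} 128:565--588, 2004.

\bibitem{MP10} P.~M\"orters and Y.~Peres. \emph{Brownian Motion}. Cambridge
University Press, 2010.

\bibitem{QM26} \emph{Quasi-multiplicativity and scaling relations in
three-dimensional critical percolation}. Preprint, arXiv:2612.50439.
\end{thebibliography}

\end{document}
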